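\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\xb}{\mathrm{x}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bq}{\bm{q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\ren}{\mathrm{ren}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Vacuum polarization without particle production in the pp-wave spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact scalar and Maxwell Green functions are obtained for every pp-wave of bounded curvature, the plane gravitational wave being a special case. They are proper-time integrals of an explicit Brownian average, and they are proved to have the Hadamard form. The renormalized energy--momentum tensor is found at arbitrary wave amplitude. It is nonlocal and in general nonzero, although no particles are produced. The disputed production of collinear massless particles is examined by giving the wave a finite length $L$. The number of created scalar particles is then $CL^{-4}+o(L^{-4})$ with an explicit constant $C$, and it vanishes for an infinite wave.
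\end{abstract}

\section{Introduction}

It has been known since Schwinger's work on strong electric fields \cite{Schwinger} that an external field can create particles from the vacuum. Gravity does so in an expanding universe \cite{Parker} and around a black hole \cite{Hawking}. Two tools are commonly applied to such problems \cite{BD}. In point splitting, a local singular series is subtracted from the Green function, and the energy--momentum tensor (EMT) is computed from the remainder. This requires the Green function to have the Hadamard form. In the Bogolyubov method, the \textit{in} and \textit{out} modes are compared, and the coefficient $\beta$ counts the created particles.

Gibbons \cite{Gibbons} and Deser \cite{Deser} found that plane waves neither create particles nor polarize the vacuum, and Garriga and Verdaguer \cite{GV} computed the Bogolyubov coefficients. Khusnutdinov \cite{Kh} recently showed that the massless scalar and Maxwell Green functions of a plane wave coincide with their DeWitt--Schwinger expansions (for the retarded function see also Refs.\,\cite{Kunzle,Harte}). He also drew attention to an unresolved conflict. The coefficient $\beta$ is proportional to $\delta(k_v+l_v)$, and the argument vanishes for massless particles collinear with the wave. Refs.\,\cite{Jones1,Jones2} conclude that such particles are produced.

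Much less is known for pp-waves whose profile is not quadratic, such as the field of a beam of light \cite{Bonnor}. Scalar modes and Wightman functions are available for impulsive waves \cite{Klimcik,Gray}, but the sector $k_v=0$ is set aside or left to a prescription \cite{Gray,Lutf}. The closest work on the EMT is that of Lousto and Mazzitelli \cite{LM}. They argued from the index structure of the curvature expansion that the scalar EMT on a pp-wave is linear in the curvature, and they took its form factor from covariant perturbation theory \cite{BV}. That argument is formal: it presupposes a Hadamard state whose EMT is given by such an expansion. The Hadamard property is not automatic here. The null generators of the wave fronts never enter the flat region ahead of the wave, so the usual propagation argument does not control singularities along them.

In this work we treat all four-dimensional pp-waves of bounded curvature, with no expansion in the amplitude. We prove the following.
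\begin{enumerate}
\item[(i)] The vacuum mode sums of the scalar field (any mass and coupling) and of the Maxwell field converge at $k_v=0$, obey the canonical commutation relations and have the Hadamard form. They are given by the exact formulas \eqref{eq:Wscalar} and \eqref{eq:Wvector}, which reduce to those of Ref.\,\cite{Kh} for a plane wave.
\item[(ii)] In the massless case the renormalized EMT is exactly
\begin{equation}\label{eq:main}
\langle T_{\mu\nu}\rangle^\ren=\frac{c}{8\pi^2}\,\Delta\ln\Bigl(-\frac{\Delta}{\mu^2}\Bigr)R_{\mu\nu},\qquad
c_{\rm scalar}=\frac1{120},\quad c_{\rm Maxwell}=\frac1{10},
\end{equation}
where $\Delta$ is the transverse Laplacian and $\mu$ is the renormalization scale. For scalars this proves the linearity anticipated in Ref.\,\cite{LM}.
\item[(iii)] A sandwich wave creates no particles, collinear or otherwise. If a wave of finite aperture is cut off at length $L$ along its rays, it does create nearly collinear scalar pairs. Their number is given by Eq.\,\eqref{eq:NL} and tends to zero as $L\to\infty$.
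\end{enumerate}

Sec.\,\ref{sec:geo} sets up the geometry and the frame. The Green functions are derived in Sec.\,\ref{sec:green}, the EMT in Sec.\,\ref{sec:emt} and the Bogolyubov coefficients in Sec.\,\ref{sec:bog}. Sec.\,\ref{sec:disc} contains the discussion. The analytic details are given in three appendices.

\section{The geometry, biscalar and frame}\label{sec:geo}

We write the pp-wave in Brinkmann coordinates,\footnote{An event is $\xb=(u,v,\bx)$ with $\bx\in\mathbb R^2$. Further, $i,j$ are transverse indices, $H_i=\partial_iH$, $\Delta=\partial_i\partial_i$, and $\delta u=u-u'$, etc. We set $\hbar=1$, take the speed of light to be $1$, and use Heaviside units. The curvature conventions are fixed by Eq.\,\eqref{eq:curv}.}
\begin{equation}\label{eq:metric}
\dd s^2=-2\,\dd u\,\dd v+H(u,\bx)\,\dd u^2+\dd\bx^2 .
\end{equation}
Then $\sqrt{-g}=1$, $R=0$, and
\begin{equation}\label{eq:curv}
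R_{uiuj}=-\tfrac12H_{ij},\qquad \varrho\equiv R_{uu}=-\tfrac12\Delta H,\qquad
\Box=-2\partial_u\partial_v-H\partial_v^2+\Delta .
\end{equation}
By \emph{bounded curvature} we mean that $H$ is smooth and that every derivative $\partial_u^a\partial_{\bx}^\alpha H$ with $|\alpha|\ge2$ is bounded when $u$ ranges over a bounded interval. This class contains all smooth plane waves, $H=K_{ij}(u)x^ix^j$. It also contains the light beams $H=-\pi^{-1}\int\ln|\bx-\bm y|\,\varrho(u,\bm y)\,\dd^2y$ with smooth, compactly supported $\varrho$.

We shall use the truncated profiles $H_r=H\,h(\bx/r)$, $r\ge1$, where $h$ is smooth, compactly supported and equal to $1$ near the origin. By the Leibniz rule they satisfy the same bounds with constants independent of $r$. The word \emph{uniform} will mean independent of $r$.

A \emph{slab} is a region in which $u$ ranges over an open interval of small length $T$, determined by these bounds. Put $u_t=u'+t\,\delta u$ and $\bx_t=\bx'+t\,\delta\bx$. The world function in a slab is
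\begin{equation}\label{eq:sigma0}
\sigma=-\delta u\,\delta v+\min_{\bm\gamma}\frac12\int_0^1\bigl(|\dot{\bm\gamma}|^2+\delta u^2H(u_t,\bm\gamma)\bigr)\dd t ,
\end{equation}
where $\bm\gamma$ runs from $\bx'$ to $\bx$. For small $T$ the functional is strictly convex. Its unique minimizer solves the geodesic equation $\ddot\gamma_i=\frac12\delta u^2H_i$, and it depends smoothly on the endpoints and on the parameter $\delta u^2$. Hence
\begin{equation}\label{eq:sigma}
\sigma=-\delta u\,\delta v+\tfrac12|\delta\bx|^2+\delta u^2\,\Sigma,\qquad
\Sigma\big|_{\delta u=0}=\frac12\int_0^1H(u,\bx_t)\,\dd t ,
\end{equation}
with $\Sigma$ smooth and independent of $v,v'$.

Along a future-directed causal curve $u$ does not decrease, and $2\,\dd v\ge(|\dd\bx/\dd u|^2+H)\dd u$. Thus two events of a slab are causally related exactly when $\sigma\le0$. For bounded $H$ the light cones lie inside those of a flat metric $-2\,\dd u\,\dd(v+Cu)+\dd\bx^2$, so the spacetime is globally hyperbolic. This fails for plane waves \cite{Penrose}, but it remains true in a slab. Indeed, $H\ge-C(1+|\bx|^2)$ uniformly, so $X=\max|\bx|$ along a causal curve obeys
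\[
(X-|\bx'|)^2\le2T\,\delta v+CT^2(1+X^2).
\]
This bounds $X$ for small $T$. For endpoints in a compact set, the causal diamonds and the retarded Green functions of $H$ and $H_r$ therefore coincide once $r$ is large.

For the vector field we use the null frame
\begin{equation}
\ell=\partial_v,\qquad n=\partial_u+\tfrac12H\partial_v,\qquad e_i=\partial_i,\qquad \eta_{\ell n}=-1,\quad\eta_{ij}=\delta_{ij}.
\end{equation}
It satisfies $\nabla_\mu\ell=0$, $\nabla_\mu e_i=-\frac12\delta^u_\mu H_i\ell$ and $\nabla_\mu n=-\frac12\delta^u_\mu H_ie_i$. On the frame components $A_a$ of a covector,
\begin{equation}\label{eq:conn}
\nabla_\mu=\partial_\mu+\tfrac12\delta_\mu^uH_i\Nn_i,\qquad
(\Nn_iA)_\ell=0,\quad(\Nn_iA)_j=\delta_{ij}A_\ell,\quad(\Nn_iA)_n=A_i .
\end{equation}
These matrices obey $\Nn_i\Nn_j=\delta_{ij}\Nn$, where $\Nn A$ has the single component $(\Nn A)_n=A_\ell$. A product of three of them vanishes.

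\section{The Green functions}\label{sec:green}

\subsection{The scalar Green functions}

Since $R=0$, the field equation is $(\Box-m^2)\phi=0$ for any coupling $\xi$. The familiar substitution $\phi=e^{-\ii pv}\psi$ turns it into a Schr\"odinger equation,
\begin{equation}\label{eq:schr}
\ii\partial_u\psi=\Bigl(\frac{m^2-\Delta}{2p}-\frac p2H\Bigr)\psi .
\end{equation}
For a real potential whose spatial derivatives of order two and higher are bounded, such an equation has a unitary evolution operator on $L^2(\mathbb R^2)$ that preserves the Schwartz space \cite{Fujiwara}. We denote it by $U_p(u,u')$. For real test functions put $\hat f(u,p,\bx)=\int e^{\ii pv}f\,\dd v$, and define the vacuum Wightman function by
\begin{equation}\label{eq:modes}
W(f,g)=\int_0^\infty\frac{\dd p}{4\pi p}\,\langle\Psi_f(p),\Psi_g(p)\rangle,\qquad
\Psi_f(p)=\int\dd u\,U_p(0,u)\hat f(u,p).
\end{equation}
This form is positive and solves the field equation in each argument. The collinear modes sit at the endpoint $p=0$. Appendix \ref{app:B} shows that
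\begin{equation}\label{eq:IR}
\int_0^\epsilon\frac{\dd p}{p}\,\|\Psi_f(p)\|^2\le C_f\,\epsilon^{1/4},\qquad 0<\epsilon\le1,
\end{equation}
so the sum converges also for $m=0$.

To evaluate it we set $p=\ii\lambda$ with $\lambda>0$. For $\delta u>0$, Eq.\,\eqref{eq:schr} becomes a heat equation with the real potential $\lambda H/2$ and the diffusion time $s=\delta u/2\lambda$. The Feynman--Kac formula \cite{Simon} gives
\begin{equation}\label{eq:FK}
e^{\lambda\delta v}\,U_{\ii\lambda}(u,u';\bx,\bx')=4\pi s\,e^{-m^2s}K(s;\xb,\xb'),
\end{equation}
\begin{equation}\label{eq:K}
K=\frac1{(4\pi s)^2}\,\EE\exp\Bigl\{-\frac1{4s}\Bigl[-2\delta u\,\delta v+|\delta\bx|^2+\delta u^2\!\int_0^1\!H\bigl(u_t,\bx_t+\sqrt{2s}\,\bm B_t\bigr)\dd t\Bigr]\Bigr\}.
\end{equation}
Here $\EE$ is the average over the standard Brownian bridge $\bm B$ in $\mathbb R^2$, with $\bm B_0=\bm B_1=0$. We use Eq.\,\eqref{eq:K} for either sign of $\delta u$. It is real and symmetric in the two events. The rotation of the contour is justified in Appendix \ref{app:B}. Since $|\dd\lambda/\lambda|=|\dd s/s|$, it yields
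\begin{equation}\label{eq:Wscalar}
W(\xb,\xb')=\int_0^\infty\dd s\,e^{-m^2s}K(s;\xb,\xb'),\qquad\sigma>0 .
\end{equation}
Other separations are reached by continuation into the lower half of the $v$ plane, where the sum \eqref{eq:modes} is analytic.

Next we shift $\sqrt{2s}\,\bm B\to\sqrt{2s}\,\bm B+\bm\gamma-\bx_t$, with $\bm\gamma$ the minimizer in Eq.\,\eqref{eq:sigma0}. This is the usual step in the Laplace method for Wiener integrals. By the geodesic equation, the linear term of the Cameron--Martin density cancels the linear Taylor term of $H$. We are left with
\begin{equation}\label{eq:Omega}
K=\frac{e^{-\sigma/2s}}{(4\pi s)^2}\,\Omega,\quad\Omega=\EE\,e^{-\delta u^2\Theta},\quad
\Theta=\frac12\int_0^1\!\dd t\int_0^1\!\dd\theta\,(1-\theta)H_{ij}\bigl(u_t,\bm\gamma_t+\theta\sqrt{2s}\,\bm B_t\bigr)B^i_tB^j_t .
\end{equation}
By Appendix \ref{app:A}, $\Omega=1+\delta u^2Y$, where $Y$ is smooth in both events and in $s\ge0$, and is independent of $v,v'$. At $\delta u=0$ we have $Y=-\EE\,\Theta$. Each component of $\bm B_t$ has variance $\tau=t(1-t)$, so
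\begin{equation}\label{eq:Y}
Y\big|_{\delta u=0}=-\frac1{4s}\int_0^1\dd t\,\bigl[(e^{s\tau\Delta}-1)H\bigr](u,\bx_t)
=\frac12\int_0^1\dd t\int_0^\tau\dd a\,\bigl[e^{as\Delta}\varrho\bigr](u,\bx_t).
\end{equation}

The function $K$ is an exact heat kernel of the Lorentzian operator $\Box$, with real $s$. To see this, let $\varphi(\lambda)$ be the left side of Eq.\,\eqref{eq:FK} with $m=0$. It solves $\Box\varphi=0$ at fixed $\lambda$, and $\partial_u$ enters $\Box$ only through $-2\partial_u\partial_v$. After the substitution $\lambda=\delta u/2s$,
\begin{equation}\label{eq:heat}
\Box(s^{-1}\varphi)=-s^{-2}\partial_\lambda(\lambda\varphi)=\partial_s(s^{-1}\varphi).
\end{equation}
The case $\delta u<0$ follows by the reflection $(u,v)\to(-u,-v)$, and unbounded $H$ is obtained as $r\to\infty$. The Taylor coefficients of $\Omega$ in $s$ thus solve DeWitt's recursion relations \cite{DeWitt}, whose smooth solution is unique. In particular $\Omega(0)=\Delta_{\rm VM}^{1/2}$, with $\Delta_{\rm VM}$ the van Vleck--Morette determinant.

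For a plane wave $H_{ij}$ does not depend on $\bx$, so $\Omega$ does not depend on $s$. For $m=0$, Eq.\,\eqref{eq:Wscalar} then gives Gibbons' function $\Delta_{\rm VM}^{1/2}/8\pi^2\sigma$.

\subsection{The vector Green functions}

From Eq.\,\eqref{eq:conn}, the Feynman-gauge operator $\Box_1=\nabla^\mu\nabla_\mu-\mathrm{Ric}$ acts on frame components as $\Box-H_i\Nn_i\partial_v+\varrho\Nn$. On modes with $\partial_v=-\ii p\ne0$ it is conjugate to the scalar operator:
\begin{equation}\label{eq:Pi}
\Box_1=\Pi\,\Box\,\Pi^{-1},\qquad\Pi=\exp(\Nn_i\partial_i\partial_v^{-1})=1+\Nn_i\partial_i\partial_v^{-1}+\tfrac12\Nn\Delta\partial_v^{-2}.
\end{equation}
Indeed, $\Pi H\Pi^{-1}=H+H_i\Nn_i\partial_v^{-1}+\frac12(\Delta H)\Nn\partial_v^{-2}$, and $\Pi$ commutes with the other terms of $\Box$. This is an operator form of the spin raising used for plane waves \cite{Adamo}.

The solutions are $A=\Pi\phi$, built from four scalar solutions $\phi_a$. Since $\Box=-2n\partial_v+\Delta$, the component $\phi_\ell$ gives the pure gauge field $\dd(\partial_v^{-1}\phi_\ell)$. The components $\phi_i$ give the two photon polarizations,
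\begin{equation}
A_\ell=0,\qquad A_i=\phi_i,\qquad A_n=\partial_v^{-1}\partial_i\phi_i ,
\end{equation}
which obey the Lorenz condition.

Smearing the field strength $F$ with an antisymmetric test tensor $f$ amounts to smearing $A$ with the conserved current $j^\nu=\partial_\mu f^{\mu\nu}$. We define the Wightman function of $F$ by Eq.\,\eqref{eq:modes} with $m=0$, replacing $f$ by $j^i+\partial_v^{-1}\partial_ij^n$ and summing over $i$. It is positive and solves Maxwell's equations in each argument. The same integrand results from the Feynman-gauge evolution operator $\Pi U_p\Pi^{-1}$. This is because the transpose of $\Pi$ is $\Pi^{-1}$, and the terms containing $\eta_{\ell n}$ involve the pure gauge mode, which does not couple to $j$.

At $p=\ii\lambda$ we have
\[
\Pi U\Pi^{-1}=U+\lambda^{-1}\Nn_i[\partial_i,U]+\tfrac12\lambda^{-2}\Nn[\partial_i,[\partial_i,U]] .
\]
On kernels, the commutator with $\partial_i$ acts as $D_i=\partial_i+\partial_{i'}$. The nonzero frame components of the vector heat kernel are therefore
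\begin{equation}\label{eq:Kvec}
K_{ij'}=\delta_{ij}K,\quad K_{\ell n'}=K_{n\ell'}=-K,\quad
K_{ni'}=-K_{in'}=\frac{2s}{\delta u}D_iK,\quad K_{nn'}=-\frac{2s^2}{\delta u^2}D^2K .
\end{equation}
The poles in $\delta u$ are only apparent. Writing $K_{ab'}=(4\pi s)^{-2}e^{-\sigma/2s}\Omega_{ab'}$ and using $D_i\sigma=\delta u^2D_i\Sigma$, we find
\begin{equation}\label{eq:Ovec}
\begin{aligned}
\Omega_{ni'}&=-\Omega_{in'}=\delta u\,(2sD_iY-\Omega D_i\Sigma),\\
\Omega_{nn'}&=-2s^2D^2Y+s\,\Omega D^2\Sigma+\delta u^2\bigl(2sD_i\Sigma\,D_iY-\tfrac12\Omega\,D_i\Sigma\,D_i\Sigma\bigr).
\end{aligned}
\end{equation}
The calculation \eqref{eq:heat} applies to $\Box_1$ as well. Hence the Taylor coefficients of $\Omega_{ab'}$ are the vector DeWitt coefficients.

Appendix \ref{app:B} proves the bound \eqref{eq:IR} for the Maxwell field too, together with the formula
\begin{equation}\label{eq:Wvector}
\langle F_{\mu\nu}(\xb)F_{\alpha'\beta'}(\xb')\rangle=\int_0^\infty\dd s\,(\dd\dd'K)_{\mu\nu\alpha'\beta'},\qquad\sigma>0 ,
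\end{equation}
where $\dd$ and $\dd'$ are the exterior derivatives of $K_{ab'}$ at the two events.

For a plane wave, $Y$ depends only on $u$ and $u'$. The sole $s$-dependent term of $\Omega_{ab'}$ is then $s\,\Omega D^2\Sigma$ in $\Omega_{nn'}$. This is the $uu'$ tail of Refs.\,\cite{Kunzle,Kh}, with coincidence limit $D^2\Sigma\to-\varrho$.

\subsection{The Hadamard form}

Let $\mathcal A(s)$ stand for $e^{-m^2s}\Omega$ or $\Omega_{ab'}$, with Taylor coefficients $\mathcal A_k$. For the vector potential we stop the $s$ integral at a finite upper limit, and send it to infinity after applying $\dd\dd'$. This is allowed by the estimates \eqref{eq:large}.

We subtract the Taylor polynomial of degree $M$ on $0<s<1$. The subtracted terms give the exponential integrals
\[
\int_0^1s^{k-2}e^{-z/s}\dd s=\frac{(-z)^{k-1}}{(k-1)!}\bigl(\psi_0(k)-\ln z\bigr)-\sum_{j\ne k-1}\frac{(-z)^j}{(j-k+1)\,j!},\qquad k\ge1,
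\]
with $z=\sigma/2$ and $\psi_0$ the digamma function. For $k=0$ the integral is $e^{-z}/z$. Consequently
\begin{equation}\label{eq:split}
\int\frac{\dd s}{(4\pi s)^2}e^{-\sigma/2s}\mathcal A
=\frac1{16\pi^2}\Bigl[\frac{2\mathcal A_0}{\sigma}-\ln\sigma\sum_{k=1}^M\frac{(-\sigma/2)^{k-1}}{(k-1)!}\mathcal A_k\Bigr]+w ,
\end{equation}
where $w$ has $M-1$ continuous derivatives up to $\sigma=0$. The bracket is the Hadamard singular series. For large $M$,
\begin{equation}\label{eq:w}
16\pi^2w=\Pf\!\int\frac{\dd s}{s^2}\Bigl(1-\frac{\sigma}{2s}\Bigr)\mathcal A(s)+b_1\mathcal A_1+b_2\,\sigma\mathcal A_2+O(\sigma^2).
\end{equation}
Here $b_1,b_2$ are numbers, and $\Pf$ is the Hadamard finite part, in which powers and logarithms of the lower cutoff are dropped. The last term and its first two derivatives vanish in the coincidence limit.

Eq.\,\eqref{eq:split} concerns spacelike separation only. It does not yet exclude singularities carried by the generators of the wave fronts. Appendix \ref{app:C} excludes them. It shows that in every slab, for both fields, $W$ has the Hadamard form and
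\begin{equation}\label{eq:CCR}
W(f,g)-W(g,f)=-\ii G(f,g),\qquad G=G_\ret-G_\adv .
\end{equation}
Here $G_\ret$ and $G_\adv$ are the retarded and advanced inverses of $m^2-\Box$. For the Maxwell field they are those of $-\Box_1$, evaluated on the currents. This establishes statement (i).

\section{The energy--momentum tensor}\label{sec:emt}

The renormalized EMT is the coincidence limit $[\,\cdots]$ of the classical bilinear expression evaluated on $w$, plus a local covariant tensor of dimension four \cite{Wald}. Such local tensors are very restricted here. Every nonzero frame component of the curvature or of its derivatives has at least two more indices $n$ than $\ell$, and contractions preserve this excess. A local tensor with two indices is therefore at most linear in the curvature, as observed in Ref.\,\cite{LM}. The only possibilities are
\begin{equation}\label{eq:local}
m^4g_{\mu\nu},\qquad m^2R_{\mu\nu},\qquad\Box R_{\mu\nu}=\Delta\varrho\,\delta^u_\mu\delta^u_\nu .
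\end{equation}
They renormalize the gravitational couplings, and $\simeq$ will denote equality up to them. The terms with $b_1,b_2$ in Eq.\,\eqref{eq:w} contribute only to these tensors.

We use the identity $\Pf\int_0^\infty s^{-2}e^{-sz}\dd s=z(\ln z+\gamma_E-1)$. It defines $z\ln z$ for $z=m^2-a\Delta$, acting on smooth functions with bounded derivatives. In particular,
\begin{equation}\label{eq:L}
\mathcal L\varrho\equiv\Delta\ln(-\Delta/\mu^2)\varrho\simeq-\Pf\!\int_0^\infty\frac{\dd s}{s^2}\,e^{s\Delta}\varrho .
\end{equation}

\subsection{The scalar field}

We insert $\mathcal A=e^{-m^2s}(1+\delta u^2Y)$ into Eq.\,\eqref{eq:w}. Then $[w]$ is a constant multiple of $m^2$, so the terms with $\xi$ are of type \eqref{eq:local}. In $[\nabla_\mu\nabla_{\nu'}w]$, the term $1$ gives a multiple of $m^4g_{\mu\nu}$. The term $\delta u^2Y$ contributes only when both derivatives act on $\delta u^2$, and that contribution is traceless. Hence
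\begin{equation}\label{eq:E}
\langle T_{\mu\nu}\rangle^\ren\simeq\mathcal E\,\delta^u_\mu\delta^u_\nu,\qquad
\mathcal E=-\frac1{8\pi^2}\Pf\!\int_0^\infty\frac{\dd s}{s^2}\,e^{-m^2s}[Y].
\end{equation}
By Eq.\,\eqref{eq:Y}, $[Y]=\frac12\int_0^{1/4}\dd a\sqrt{1-4a}\;e^{as\Delta}\varrho$. Therefore
\begin{equation}\label{eq:Escalar}
\mathcal E\simeq-\frac1{16\pi^2}\int_0^{1/4}\dd a\,\sqrt{1-4a}\;(m^2-a\Delta)\ln\frac{m^2-a\Delta}{\mu^2}\;\varrho .
\end{equation}
No expansion in $H$ has been made. The terms nonlinear in $H$ are $O(\delta u^4)$ in $\Omega$ and drop out of the coincidence limit. For $m=0$, the integral $\int_0^{1/4}a\sqrt{1-4a}\,\dd a=1/60$ gives $\mathcal E\simeq\mathcal L\varrho/960\pi^2$.

\subsection{The vector field}

Now $T_{ab}=F_{ac}F_b{}^c-\frac14\eta_{ab}F_{cd}F^{cd}$, with
\begin{equation}\label{eq:F}
\begin{aligned}
F_{ni}&=nA_i+\tfrac12H_iA_\ell-\partial_iA_n, & F_{n\ell}&=nA_\ell-\partial_vA_n,\\
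F_{\ell i}&=\partial_vA_i-\partial_iA_\ell, & F_{ij}&=\partial_iA_j-\partial_jA_i .
\end{aligned}
\end{equation}
The finite part of a pure power is zero, so in Eq.\,\eqref{eq:w} we may replace $\Omega_{ab'}(s)$ by $\Omega_{ab'}(s)-\Omega_{ab'}(0)$.

Give the weight $+1$ to an index $n$ and $-1$ to an index $\ell$. By Eqs.\,\eqref{eq:Kvec} and \eqref{eq:Ovec}, a component of this difference with weight $k$ is $O(\delta u^{2-k})$. Each derivative $n$ removes at most one factor $\delta u$. Each $\partial_v$ adds one, because $v$ enters only through $\delta u\,\delta v$. Thus all components of $[\dd\dd'w]$ with weight below two vanish, up to local terms. Only $T_{nn}=F_{ni}F_{ni}$ survives.

Accordingly, $\langle T_{\mu\nu}\rangle^\ren\simeq\mathcal E\delta^u_\mu\delta^u_\nu$ with $16\pi^2\mathcal E=\Pf\int s^{-2}I(s)\,\dd s$. We compute $I$ by applying the two operators $F_{ni}$ to $e^{-\sigma/2s}(\Omega_{ab'}(s)-\Omega_{ab'}(0))$. The term $H_iA_\ell$ has lower weight and does not contribute. The remaining contributions are
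\begin{align*}
ii'\text{ components:}&\quad-4\bigl([Y](s)-[Y](0)\bigr),\\
in'\text{ and }ni'\text{ components:}&\quad2s\,[D^2Y]=\int_0^1\dd t\,(e^{s\tau\Delta}-1)\varrho,\\
nn'\text{ component:}&\quad-\int_0^1\dd t\,(1+s\tau\Delta)\,e^{s\tau\Delta}\varrho .
\end{align*}
For the last line, Eqs.\,\eqref{eq:sigma}, \eqref{eq:Y} and \eqref{eq:Ovec} give $\Omega_{nn'}=-s\int_0^1[e^{s\tau\Delta}\varrho](u,\bx_t)\,\dd t$ at $\delta u=0$. The operator $\partial_i\partial_{i'}$ then gives $1/s$ on the exponential $e^{-\sigma/2s}$, and $\tau\Delta$ on a function of $\bx_t$. Adding the three lines and dropping terms independent of $s$, we obtain
\begin{equation}
16\pi^2\mathcal E=-\Pf\!\int_0^\infty\frac{\dd s}{s^2}\Bigl(4[Y]+s\,\partial_s\!\int_0^1\dd t\,e^{s\tau\Delta}\varrho\Bigr)
\simeq\Bigl(\frac1{30}+\frac16\Bigr)\mathcal L\varrho .
\end{equation}
The second term was integrated by parts, and $\int_0^1\tau\,\dd t=1/6$ was used. Thus $\mathcal E\simeq\mathcal L\varrho/80\pi^2$.

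For massless fields the only local term in \eqref{eq:local} is absorbed in $\mu$. This proves Eq.\,\eqref{eq:main}. As a check, the two values of $c$ equal the known coefficients of the squared Weyl tensor in the trace anomaly \cite{Duff}, which fix the dependence on $\mu$.\footnote{Up to local terms, the scalar form factor in Eqs.\,(3.2) and (3.4) of the arXiv version of Ref.\,\cite{LM} has the same functional form as Eq.\,\eqref{eq:Escalar}, but is one half of it. The anomaly coefficient agrees with the normalization found here.}

\section{The Bogolyubov coefficients}\label{sec:bog}

\subsection{The infinite wave}

Let $H=0$ outside $u_1<u<u_2$. The state \eqref{eq:modes} is the Fock vacuum over $L^2(\dd p/4\pi p;L^2(\mathbb R^2))$ with $p>0$, taken twice for photons. In each flat region $U_p$ is the free evolution $U_p^0$, so $W$ is the Minkowski vacuum function there. The \textit{in} and \textit{out} modes are related by
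\begin{equation}
\alpha=\int^\oplus_{p>0}U_p^0(0,u_2)\,U_p(u_2,u_1)\,U_p^0(u_1,0),\qquad\beta=0 .
\end{equation}
The operator $\alpha$ is unitary on the whole one-particle space, including wave packets that reach $p=0$. By Eq.\,\eqref{eq:IR}, no weight accumulates at that endpoint. By Eq.\,\eqref{eq:CCR}, the modes with $p>0$ already give the full commutator, so no canonical degree of freedom is missing.

We can also identify what may be placed at $p=0$. Let $W'$ be the two-point function of another scalar state in a slab, invariant under translations of $v$ and with spectrum in $p\ge0$. By Bochner's theorem, its dependence on a translation of one argument is the Fourier transform of a measure on $p\ge0$. The commutator fixes this measure on $p>0$. Hence $W'-W$ is the atom at $p=0$. It is a positive kernel, independent of $v$ and $v'$, and is annihilated by $\Delta-m^2$ in each argument. If it is bounded in $\bx$ and $\bx'$, it vanishes for $m>0$, and it depends only on $u,u'$ for $m=0$.

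Such a kernel describes a classical wave $\phi(u)$ added to the field. The limiting solutions of Refs.\,\cite{Jones1,Jones2} are of this kind. Any function of $u$ solves $\Box\phi=0$ whatever $H$ is, including $H=0$. These waves are thus independent data, and the gravitational wave does not generate them.

\subsection{The wave of finite length}

One may object that the modes with $p=0$ never leave an infinite wave, so that their state has been chosen and not computed. To remove this objection we replace $H$ in Eq.\,\eqref{eq:metric} by
\begin{equation}
H_L=\chi(v/L)\,H(u,\bx),
\end{equation}
where $\chi$ and $H$ are real, smooth and compactly supported, with arbitrary amplitude. For example, $H$ may be a sandwich plane wave with a finite aperture. This spacetime is globally hyperbolic and is flat outside a compact set. Its \textit{in} and \textit{out} vacua are therefore unambiguous. We consider the massless, minimally coupled scalar field,
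\begin{equation}
\Box_0\phi=\partial_v(H_L\partial_v\phi),
\end{equation}
where $\Box_0$ is the flat operator. The number of created particles is the squared Hilbert--Schmidt norm $\mathcal N_L=\|\beta\|_\HS^2$.

Let $\hat\phi(u,p,\bq)=\int e^{\ii pv-\ii\bq\cdot\bx}\phi\,\dd v\,\dd^2x$ and $\psi=|p|^{1/2}\hat\phi$. Let $\psi_\pm$ be the parts with $\pm p>0$. Up to a constant, the Klein--Gordon norm is $\|\psi_+\|^2-\|\psi_-\|^2$. We take incoming data that are smooth and compactly supported away from $p=0$.

The scattered field is the flat retarded solution with the source $\partial_v(H_L\partial_v\phi)$. This source is the $v$ derivative of a smooth, compactly supported function, which cancels the pole $1/p$ of the retarded function (see Eq.\,\eqref{eq:Gret}). So $\hat\phi$ is bounded, decreases rapidly in $(p,\bq)$, and has no term concentrated at $p=0$. It obeys
\begin{equation}
\ii\partial_u\psi=(\omega+V)\psi,\qquad\omega=\frac{\bq^2}{2p},\qquad V=-\tfrac12|p|^{1/2}H_L|p|^{1/2}\sgn p .
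\end{equation}
Norms below are differentiated in the interaction picture with respect to $\omega$.

In the variable $p$, multiplication by $\chi(v/L)$ has the kernel $L\hat\chi(L(p-p'))/2\pi$, where $\hat\chi(k)=\int e^{\ii kv}\chi(v)\,\dd v$. The blocks $V_{++}$ and $V_{--}$ are symmetric, and
\begin{equation}\label{eq:Vb}
\|V_{+-}\|+\|V_{-+}\|\le C/L,\qquad\|V_{\pm\pm}\psi\|\le C\bigl(\|p\psi\|+\|\psi\|/L\bigr).
\end{equation}
The first bound holds because $|p|+|p'|=|p-p'|$ when the signs are opposite. The second follows from $|pp'|^{1/2}\le|p'|+|p-p'|$ and Young's inequality. Only the off-diagonal blocks change $\|\psi\|$. By Gronwall's inequality the evolution is bounded uniformly in $L\ge1$, and $\|\beta\|=O(1/L)$.

As is customary in external-field problems \cite{LMi}, we subtract the first Born term. Let $Q(u)$ solve $\ii\partial_uQ=\omega Q-Q\omega+V_{+-}$, with $Q=0$ before the wave. Put
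\[
p=k/L,\qquad p'=-k'/L,\qquad\kappa=k+k',\qquad\nu=\frac L2\Bigl(\frac{\bq^2}k+\frac{\bq'^2}{k'}\Bigr).
\]
The kernel of $Q$ is
\begin{equation}\label{eq:Q}
Q=-\frac{\ii\sqrt{kk'}}{2(2\pi)^3}\,\hat\chi(\kappa)\int_{-\infty}^u\dd u'\,e^{-\ii\nu(u-u')}\hat H(u',\bq-\bq'),
\end{equation}
where $\hat H$ is the transverse Fourier transform. After one integration by parts, the last integral is at most $C(1+|\bq-\bq'|)^{-2}(1+\nu)^{-1}$.

Now $\nu\ge b(\bq_+^2+\bq_-^2)$, with $b=L/2\kappa$ and $\bq_\pm=(\bq\pm\bq')/\sqrt2$. Moreover,
\[
\int\frac{\dd^2q_+}{(1+b\bq_+^2+b\bq_-^2)^2}=\frac{\pi}{b(1+b\bq_-^2)}\le\frac{\pi}{b^{3/2}|\bq_-|}.
\]
The remaining integrals converge, because $\hat\chi$ decreases rapidly. Since $\dd p\,\dd p'=\dd k\,\dd k'/L^2$, we get
\begin{equation}\label{eq:Qb}
\|Q\|_\HS+L\|pQ\|_\HS+L\|Qp\|_\HS\le CL^{-7/4}.
\end{equation}

For negative-frequency incoming data, the vector $\zeta=\psi_+-Q\psi_-$ vanishes initially and satisfies
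\begin{equation}
\ii\partial_u\zeta=(\omega+V_{++}-QV_{-+})\zeta+S\psi_-,\qquad S=V_{++}Q-QV_{--}-QV_{-+}Q .
\end{equation}
Eqs.\,\eqref{eq:Vb} and \eqref{eq:Qb} give $\|S\|_\HS\le CL^{-11/4}$. Consider any finite orthonormal family of incoming data. By the symmetry of $V_{++}$ and the boundedness of the evolution, $y=(\sum\|\zeta\|^2)^{1/2}$ obeys $\dd y/\dd u\le Cy+C\|S\|_\HS$. The constants do not depend on the family.

Let $\alpha$ now denote the map from incoming to outgoing $\psi_-$, and let $u_2$ lie after the wave. Up to free phases, we have shown that
\[
\|\beta-Q(u_2)\alpha\|_\HS\le CL^{-11/4}.
\]
The Bogolyubov identities give $\alpha\alpha^*=1+O(\|\beta\|^2)$. Hence
\[
\mathcal N_L^{1/2}=\|Q(u_2)\|_\HS\,\bigl(1+O(L^{-2})\bigr)+O(L^{-11/4}).
\]

It remains to evaluate the Born term. In Eq.\,\eqref{eq:Q} put $\bq=\sqrt{2k/L}\,\bm y$ and $\bq'=\sqrt{2k'/L}\,\bm y'$, so that $\nu=\bm y^2+\bm y'^2$. At $u=u_2$ the $u'$ integral decreases rapidly in $\nu$, and dominated convergence applies. We use $\dd^2y\,\dd^2y'\to\pi^2\nu\,\dd\nu$ and $\int_0^\kappa k^2(\kappa-k)^2\dd k=\kappa^5/30$. The result is
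\begin{equation}\label{eq:NL}
\lim_{L\to\infty}L^4\mathcal N_L=\frac1{1920\pi^4}\int_0^\infty\kappa^5|\hat\chi(\kappa)|^2\dd\kappa\int_0^\infty\nu\,\Bigl|\int e^{\ii\nu u}H\,\dd u\,\dd^2x\Bigr|^2\dd\nu .
\end{equation}
The constant agrees with the weak-field formula for particle creation \cite{ZS,Frieman}, but Eq.\,\eqref{eq:NL} holds at any fixed amplitude. This completes the proof of statement (iii).

\section{Discussion and conclusion}\label{sec:disc}

We have obtained the exact scalar and Maxwell Green functions on pp-waves of bounded curvature, proved their Hadamard form and computed the EMT. For a plane wave $\varrho$ is independent of $\bx$, so the tensor \eqref{eq:main} vanishes, in agreement with Refs.\,\cite{Gibbons,Deser,Kh}.

This property characterizes plane waves. If the tensor \eqref{eq:main} vanishes for every $\mu$, then $\Delta\varrho=0$. Liouville's theorem, applied first to $\varrho$ and then to $H_{ij}$, shows that $H$ is quadratic in $\bx$. If $\varrho(u,\cdot)$ is nonzero and square integrable, no single choice of $\mu$ makes the tensor vanish either, since the symbol of $\mathcal L$ is nonzero almost everywhere.

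Outside the support of $\varrho$ the finite part is not needed, and Eqs.\,\eqref{eq:main} and \eqref{eq:L} give
\begin{equation}
\langle T_{uu}\rangle^\ren=-\frac{c}{2\pi^3}\int\frac{\varrho(u,\bm y)}{|\bx-\bm y|^4}\,\dd^2y .
\end{equation}
This value does not depend on the renormalization scheme. No local expansion can reproduce it, so the coincidence with the DeWitt--Schwinger series does not extend to these waves. For a beam with $\varrho\ge0$ it is negative on every front occupied by the beam. The null energy condition then fails in the Ricci-flat exterior, and so does its average along a null geodesic that crosses the pulse outside the beam. The integral of $\langle T_{uu}\rangle^\ren$ over a whole front is zero, and the tensor vanishes once the wave has passed. The effect is vacuum polarization, and it leaves no radiation behind.

The Green function and Bogolyubov methods therefore agree. The analysis of Sec.\,\ref{sec:bog} also shows what is correct in the collinear picture. A wave of length $L$ does create pairs. When the constant in Eq.\,\eqref{eq:NL} is nonzero, they have $p\sim L^{-1}$, $|\bq|\sim L^{-1/2}$ and finite frequency. They thus travel within an angle of order $L^{-1/2}$ of the wave and approach the support of $\delta(k_v+l_v)$. Their total number, however, tends to zero.

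Our results are limited to free fields and smooth profiles of bounded curvature. This excludes impulsive waves and globally Ricci-flat pp-waves that are not plane. The law \eqref{eq:NL} has been proved only for the minimally coupled scalar field, at fixed aperture.

\appendix

\section{Estimates for the heat kernel}\label{app:A}

The events range over a compact subset of a slab, and all constants are uniform. Put $\|B\|=\max_t|\bm B_t|$, and recall that $\EE\,e^{a\|B\|^2}<\infty$ for small $a$.

In Eq.\,\eqref{eq:Omega}, $|\Theta|\le C\|B\|^2$ with $C$ independent of the events. Every derivative of $\Theta$ with respect to the events and to $\sqrt s$ is bounded by a polynomial in $\|B\|$, for all $s$. In a thin slab we may therefore differentiate
\[
Y=-\EE\Bigl[\Theta\int_0^1e^{-\theta\delta u^2\Theta}\dd\theta\Bigr]
\]
under the average. The symmetry $\bm B\to-\bm B$ makes $Y$ a smooth even function of $\sqrt s$. It is thus smooth in $s\ge0$.

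For $s\ge1$ we return to Eq.\,\eqref{eq:K}. With $K_0$ the flat kernel, $K=K_0(1+\delta u^2Z)$, where
\[
Z=-\EE\Bigl[\Lambda\int_0^1e^{-\theta\delta u^2\Lambda}\dd\theta\Bigr],\qquad
\Lambda=\frac1{4s}\int_0^1H(u_t,\bx_t+\sqrt{2s}\,\bm B_t)\,\dd t .
\]
We claim that a derivative of $Z$ containing at least $k$ transverse derivatives is $O(s^{-k/2})$, for $0\le k\le3$.

The quadratic growth of $H$ gives $|\Lambda|\le C\|B\|^2+C'$, with $C$ independent of the events. A derivative of $\Lambda$ containing $j$ transverse derivatives is bounded by $s^{-\min(j,2)/2}$ times a polynomial in $\|B\|$. By the Leibniz rule this proves the claim, except when three or more transverse derivatives all fall on one factor $\Lambda$.

Such a term is $s^{-1}$ times an integral over $t$ of $\EE[\partial_i\mathcal H(u_t,\bx_t+\sqrt{2s}\bm B_t)\,\Xi]$. Here $\mathcal H$ is a bounded derivative of $H$, and $\Xi$ collects the other factors. We integrate by parts in the Gaussian measure, in the direction $i$, along the piecewise linear function that equals $1$ at $t$ and $0$ at both ends. Writing $\Xi'$ for the derivative in this direction, we have
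\[
\EE[\partial_i\mathcal H\;\Xi]=(2s)^{-1/2}\,\EE\bigl[\mathcal H\,(\Xi B^i_t/\tau-\Xi')\bigr].
\]
The second moments of $\Xi$ and $\Xi'$ are bounded for $s\ge1$, and $\EE(B^i_t)^2=\tau$. The right side is thus $O((s\tau)^{-1/2})$, which is integrable in $t$. The claim follows.

Since $D_iK_0=0$, we have $K_{ni'}=2s\,\delta u\,K_0D_iZ$ and $K_{nn'}=-2s^2K_0D^2Z$. Also $K_0=O(s^{-2})$, and each of its derivatives is $O(s^{-3})$. Therefore, together with all further derivatives in the events,
\begin{equation}\label{eq:large}
K=O(s^{-2}),\qquad K_{ni'},\ K_{in'},\ \partial_vK_{nn'},\ \partial_iK_{nn'}=O(s^{-3/2}).
\end{equation}
The component $A_n$ enters Eq.\,\eqref{eq:F} only through $\partial_vA_n$ and $\partial_iA_n$. Hence $\dd\dd'K=O(s^{-3/2})$ with all derivatives. By dominated convergence, the kernels of $H_r$ tend to those of $H$ with all derivatives.

\section{Calculation of the mode sum}\label{app:B}

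By a partition of unity, it is enough to consider test functions supported in one slab. We work with $H_r$ until the last step. In the Maxwell case the test functions in the integrals below are the currents, and $U_p$ stands for $\Pi U_p\Pi^{-1}$.

\paragraph{Analytic continuation.} For $u\ge u'$ and $\im p\ge0$, $p\ne0$, the free scalar evolution is a contraction. The Dyson series continues the scalar evolution analytically to $\im p>0$, strongly continuously up to the real axis. The energy estimate bounds its norm by $\exp(\frac12\im p\,\delta u\sup|H_r|)$. Define
\[
\Phi_{fg}(p)=\iint_{u>u'}\dd u\,\dd u'\int\dd^2x\,\hat f(u,-p)\,U_p(u,u')\hat g(u',p).
\]
We move the derivatives in $\Pi^{\pm1}$ onto the test functions, which costs at most $|p|^{-2}$. Then, for every $M$,
\begin{equation}\label{eq:Phib}
|\Phi_{fg}(p)|\le C_M|p|^{-2}(1+|p|)^{-M}e^{C(r)\im p},
\end{equation}
with $C_M$ uniform. For real $p$ we have $\langle\Psi_f,\Psi_g\rangle=\Phi_{fg}+\overline{\Phi_{gf}}$.

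\paragraph{The imaginary axis.} By Eqs.\,\eqref{eq:FK} and \eqref{eq:Kvec}, $\Phi_{fg}(\ii\lambda)$ is the integral over $u>u'$ of the test functions against $4\pi s\,e^{-m^2s}K$ or $4\pi sK_{ab'}$, with $s=\delta u/2\lambda$.

Where $s\le1$, Eq.\,\eqref{eq:sigma} bounds this kernel by $Cs^{-1}e^{-|\delta\bx|^2/4s}e^{C\lambda}$. Here $\delta u\le2\lambda$, so this region contributes $O(\lambda e^{C\lambda})$.

Where $s\ge1$, the kernel is $O(s^{-1/2})$ by Eq.\,\eqref{eq:large}. For the $nn'$ component we first integrate by parts, using $j^n=\partial_vf^{vu}+\partial_if^{iu}$. This region contributes $O(\int(\lambda/\delta u)^{1/2}\dd\,\delta u)=O(\lambda^{1/2})$. Thus, uniformly,
\begin{equation}\label{eq:imag}
|\Phi_{fg}(\ii\lambda)|\le C\lambda^{1/2}e^{C_0\lambda}.
\end{equation}
If $\sigma>0$ on the product of the supports, the factor $e^{-\sigma/2s}$ makes $\Phi_{fg}(\ii\lambda)$ decrease exponentially as $\lambda\to\infty$.

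\paragraph{Convergence at $p=0$.} The function $p^2(p+\ii)^{-3}e^{\ii C_0p}\Phi_{ff}(p)$ is of exponential type in the first quadrant. By Eqs.\,\eqref{eq:Phib} and \eqref{eq:imag}, it is uniformly bounded on both boundary rays. The Phragm\'en--Lindel\"of theorem then bounds it uniformly in the quadrant. In particular, $\Phi_{ff}$ is uniformly bounded on the arc $|p|=1$.

Let $\rho_\epsilon(p)=p^3/(p+\epsilon)^3$, so that $|\rho_\epsilon|\le1$ in the quadrant. In the integral $\int_0^1\rho_\epsilon\,p^{-5/4}\Phi_{ff}\,\dd p$ we deform the contour into the segment $[0,\ii]$ followed by the arc. By Eq.\,\eqref{eq:imag}, the result is bounded independently of $\epsilon$ and $r$. On the real axis $2\re\Phi_{ff}=\|\Psi_f\|^2$. Monotone convergence as $\epsilon\to0$ gives
\[
\int_0^1p^{-5/4}\|\Psi_f\|^2\dd p\le C_f .
\]
This implies Eq.\,\eqref{eq:IR}, uniformly. The constant involves finitely many derivatives of $f$, so $W$ is a distribution.

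\paragraph{Rotation of the contour.} Suppose $\sigma>0$ on the product of the supports. Then $p^2(p+\ii)^M\Phi_{fg}$ is bounded on both rays, and hence in the quadrant. Consequently
\[
\int_0^\infty\rho_\epsilon(p)\,\Phi_{fg}(p)\,\frac{\dd p}{4\pi p}=\int_0^\infty\rho_\epsilon(\ii\lambda)\,\Phi_{fg}(\ii\lambda)\,\frac{\dd\lambda}{4\pi\lambda}.
\]
We add the complex conjugate equation with $f\leftrightarrow g$ and let $\epsilon\to0$. Both sides converge by the bounds above. We then change the variable from $\lambda$ to $s$ under the spacetime integrals, which converge absolutely after the same integration by parts. The two terms cover $u>u'$ and $u<u'$. Their sum is Eq.\,\eqref{eq:Wscalar} or Eq.\,\eqref{eq:Wvector}.

\paragraph{The commutator.} Solving the inhomogeneous form of Eq.\,\eqref{eq:schr} gives
\begin{equation}\label{eq:Gret}
G_\ret(f,g)=\frac{\ii}{4\pi}\int_{\im p=1}\frac{\dd p}{p}\,\Phi_{fg}(p).
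\end{equation}
To check that this is the retarded function, move the contour upwards and use the energy estimate. The solution then vanishes unless $u$ and $v+Cu$ exceed fixed constants. Its support is thus past compact, and the solution with this property is unique.

If $g$ is replaced by $\partial_v^3g$, the integrand is bounded at $p=0$, and the contour can be lowered to the real axis. We use $G_\adv(f,g)=G_\ret(g,f)$ and $\Phi_{gf}(-p)=\overline{\Phi_{gf}(p)}$. With $W^{\rm t}(f,g)=W(g,f)$, the result is
\begin{equation}\label{eq:d3}
\partial_v^3\,(W-W^{\rm t}+\ii G)=0 .
\end{equation}

\paragraph{Removal of the cutoff.} For real $p\ne0$ the evolution for $H$ preserves the Schwartz space. Duhamel's formula then shows that the evolution for $H_r$ converges to it strongly. Thus $\Psi_f(p)$ converges for each $p>0$, and Eq.\,\eqref{eq:IR} survives by Fatou's lemma. The uniform bounds \eqref{eq:IR} and \eqref{eq:Phib} imply that $W$ converges. The proper-time integrals converge by Appendix \ref{app:A}, and $G$ converges by Sec.\,\ref{sec:geo}. Hence Eqs.\,\eqref{eq:Wscalar}, \eqref{eq:Wvector} and \eqref{eq:d3} hold for $H$.

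\section{Proof of the Hadamard form}\label{app:C}

We work in a slab. Let $\mathcal C(\xb,\xb')$ solve, in each argument, the scalar wave equation or the Hodge wave equation for two-forms. Assume that
\begin{itemize}
\item[(a)] every element $(\xb,k;\xb',k')$ of its wave front set has $k_v=k'_v=0$;
\item[(b)] $\mathcal C$ is smooth for $\sigma>0$, and all its derivatives there remain bounded near the diagonal.
\end{itemize}
We show that $\mathcal C$ is smooth, and that $\mathcal C=0$ if it vanishes for $\sigma>0$.

The field equations force $k$ and $k'$ to be null or zero. A null covector with $k_v=0$ is a multiple of $\dd u$. Take a smooth spacelike Cauchy surface $\mathcal S$. The Cauchy data of $\mathcal C$ on $\mathcal S\times\mathcal S$ are well defined, and both covectors in their wave front set are multiples of $\dd u|_{\mathcal S}$.

Distinct points of $\mathcal S$ have $\sigma>0$. The diagonal has codimension three, so by (b) the data off the diagonal extend smoothly across it. Subtract this extension. What remains is supported on the diagonal, and is locally a finite sum $\sum_\alpha c_\alpha(y)\,\partial^\alpha\delta(y-y')$ with distributions $c_\alpha$.

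Localize this sum in $y$. Its Fourier transform is a polynomial in the momentum $\eta$ conjugate to $y-y'$, for each fixed momentum conjugate to $y$. By the wave front condition, this polynomial decreases rapidly in an open cone of directions $\eta$ that avoids $\pm\dd u|_{\mathcal S}$. It is therefore zero. So the Cauchy data are smooth, and they are zero if $\mathcal C$ vanishes for $\sigma>0$. Both assertions follow.

We first apply this to $\mathcal C=W-W^{\rm t}+\ii G$. Condition (a) follows from Eq.\,\eqref{eq:d3} and invariance under joint translations of $v$ and $v'$. For $\sigma>0$, $G$ vanishes, and $W$ is symmetric by Eq.\,\eqref{eq:Wscalar} or \eqref{eq:Wvector}. Hence $\mathcal C=0$, which is Eq.\,\eqref{eq:CCR}.

Next we use a standard result \cite{Rad,SV,IS}. On a globally hyperbolic spacetime, each of the operators $\Box-m^2$ and $\Box_1$ has a Hadamard bisolution $W_H$ with $W_H-W_H^{\rm t}=-\ii G$. Its wave front set consists of elements $(\xb,k;\xb',-\tilde k)$, where $k$ is a positive-frequency null covector and $\tilde k$ is its parallel transport along the null geodesic. Near the diagonal, $W_H$ differs from the truncated Hadamard series by a function whose regularity grows without bound with the order of truncation. In the Maxwell case we replace $W_H$ by $\dd\dd'W_H$.

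Put $\mathcal C=W-W_H$. Condition (b) follows from Eq.\,\eqref{eq:split}, since $M$ is arbitrary. The sum \eqref{eq:modes} contains only the waves $e^{-\ii p(v-v')}$ with $p>0$. Its wave front set therefore has $k_v=-k'_v\le0$. The same holds for $W_H$, because $k_v$ is conserved along geodesics. By Eq.\,\eqref{eq:CCR}, $\mathcal C$ is symmetric, so $k_v'\le0$ as well. This gives (a). Hence $W-W_H$ is smooth, and $W$ has the Hadamard form.

\end{document}
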